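\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Cusp Densities of Knots from Regular Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield that cusp densities of hyperbolic knots in $S^3$ are dense in $[0,0.6826\dots]$. The knots are Dehn fillings of one family of links built from regular ideal tetrahedra and octahedra, whose cusp volumes are found by counting vertices. The same family yields the corresponding theorem for links and the interval $[0,0.853\dots]$.
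\end{abstract}

\maketitle

\section{Introduction}

Part of the volume of a hyperbolic knot complement lies in its cusp. This paper concerns the values that the proportion can take.

By a \emph{cusp} of a hyperbolic link we mean an open neighborhood of one end of the complement whose preimage in $\bbH^3$ is a disjoint union of open horoballs. A cusp can be expanded until it touches itself, and it is then \emph{maximal}. We write $cv(L)$ for the largest total volume of disjoint cusps about the components of a link $L$, and $\vol(L)$ for the volume of its complement.

\begin{definition}
The \emph{cusp density} of $L$ is $cd(L)=cv(L)/\vol(L)$. Using only the cusps about a sublink $\mathcal A$ in the numerator, and ignoring the others, gives the \emph{restricted cusp density} $cd_R(L,\mathcal A)$.
\end{definition}

The regular ideal tetrahedron and octahedron have volumes $v_{tet}=1.01494\dots$ and $v_{oct}=3.6638\dots$. By B\"or\"oczky's packing theorem \cite{Bor}, no cusp density exceeds $\sqrt3/(2v_{tet})=0.853\dots$. In \cite{Adams02}, Adams showed that every number between $0$ and this bound is a limit of cusp densities of hyperbolic $3$-manifolds. In \cite{AKM}, Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield showed the same for links, and proved the following for knots.

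\begin{theorem}\label{main}
Every number between $0$ and $\dfrac{4\sqrt3}{10v_{tet}}=0.6826\dots$ is a limit of cusp densities of hyperbolic knots in $S^3$.
\end{theorem}

Our proof exhibits, for all $k,n\ge1$, a link $L(k,n)$ with a component $K$ such that
\begin{equation}\label{formula}
cd_R(L(k,n),K)=\frac{4\sqrt3\,k+4}{10v_{tet}\,k+2v_{oct}\,n},
\end{equation}
and such that all other components can be removed by long Dehn fillings without leaving $S^3$. The complement is a cycle of $k$ tetrahedral blocks and $n$ octahedral blocks. The knot $K$ runs through the tetrahedral blocks but turns back on reaching an octahedral one, so increasing $n$ adds volume and leaves its cusp volume unchanged.

The plan of stacking tangles of high and low density, by the belted sums of \cite{Adams85}, and of filling along a chain comes from \cite{Adams02,AKM}. In \cite{AKM} (we refer to the arXiv version), the tangles come from two infinite families that have already been Dehn filled, so their geometry is known only in the limit. That proof must identify the limiting cusp of the daisy chains, keep horoballs from poking across the gluing disks, and rescale cusps whose meridians differ. We glue first and fill last, and we replace the daisy chains by copies of one block. All polyhedra are then regular, their horoballs match automatically, and those three steps disappear. The geometry of the blocks is checked by hand, and the only substantial result we quote is Thurston's Dehn filling theorem.

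The ingredients of the blocks are familiar. The tetrahedral block is modeled on the four-component chain that supplies the constant in \cite{AKM}, and the octahedral block on the Borromean rings. Layers of two tetrahedra on a four-punctured sphere are due to Sakuma and Weeks \cite{SW} (see also \cite{GF}), and pyramids about crossing circles appear in \cite{HP}. Hybrids of tetrahedral and octahedral link complements, glued along thrice-punctured spheres, have been used for other purposes; see \cite[\S5.6]{MR} and \cite[\S2]{Mixed}.

Section 2 treats the fillings, and Section 3 constructs the links and proves Theorem \ref{main}. Section 4, which is not needed for knots, recovers the theorem for links.

\section{Dehn Filling and Cusp Density}

We use Thurston's theorem in the following form; see \cite[Chapters 5 and 6]{Thurston} or \cite[Chapter E]{BP}.

\begin{theorem}[Thurston]\label{thurston}
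Let $M=\bbH^3/\Gamma$ be an orientable hyperbolic manifold of finite volume, and let $M_q$ be its fillings along a sequence of distinct slopes on one cusp. For large $q$ the manifold $M_q=\bbH^3/\Gamma_q$ is hyperbolic, and $\vol(M_q)\to\vol(M)$. After conjugation, the quotient maps $\Gamma\to\Gamma_q\subset PSL_2(\bbC)$ converge pointwise to the inclusion, and every accumulation point of a sequence $g_q\in\Gamma_q$ lies in $\Gamma$.
\end{theorem}

The next consequence is standard and is also used in \cite{AKM}. We include a proof for completeness.

\begin{lemma}\label{converge}
For each unfilled end, the volume of the maximal cusp in $M_q$ converges to the volume of the maximal cusp in $M$.
\end{lemma}

\begin{proof}
Put the cusp at $\infty$ in the upper half-space. After conjugating by elements tending to the identity, its stabilizers are translation lattices $\Lambda_q\subset\Gamma_q$ converging to $\Lambda\subset\Gamma$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\ne0$ carries the horoball above height $h$ to a ball of diameter $1/(h|c|^2)$. So the maximal cusp of $M$ has volume $\frac12m^2\area(\bbC/\Lambda)$, where $m$ is the least nonzero $|c|$ in $\Gamma$. We must show that the corresponding numbers $m_q$ tend to $m$.

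Pointwise convergence gives $\limsup m_q\le m$. Shimizu's lemma, which says that $m_q|\tau|\ge1$ for every nonzero $\tau\in\Lambda_q$, keeps $m_q$ away from $0$. Choose $g_q\in\Gamma_q$ with $|c|=m_q$, and multiply it on both sides by elements of $\Lambda_q$ to make $a/c$ and $d/c$ bounded. Then all entries of $g_q$ are bounded. The accumulation points lie in $\Gamma$ and have $c\neq0$, so $\liminf m_q\ge m$.
\end{proof}

Let $X$ be the closure of the set of cusp densities of hyperbolic knots in $S^3$. The following variant of the chain lemma of \cite{AKM} fills one component at a time, so no surgery coefficients need to be tracked.

\begin{lemma}\label{fill}
Let $L=K\cup U_1\cup\dots\cup U_r$ be a hyperbolic link with $r+1$ components. Suppose that each $U_i$ bounds an embedded disk meeting $U_{i+1}\cup\dots\cup U_r$ transversely in at most one point. Then $cd_R(L,K)\in X$.
\end{lemma}

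\begin{proof}
We induct on $r$, the case $r=0$ being trivial. The $(1,q)$-filling of $U_1$ is the complement of the link $L_q\subset S^3$ obtained by deleting $U_1$ and putting $q$ full twists in the strands through its disk. At most one of these strands belongs to $U_2\cup\dots\cup U_r$, so this ordered sublink keeps its isotopy class, and hence still satisfies the hypothesis. By induction, $cd_R(L_q,K)\in X$ for large $q$. These numbers tend to $cd_R(L,K)$ by Theorem \ref{thurston} and Lemma \ref{converge}, and $X$ is closed.
\end{proof}

\section{Cusp Density of Knots}

At the vertices of a regular ideal tetrahedron or octahedron, take the symmetric family of open horoballs that touch along every edge. Call their intersections with the polyhedron its \emph{tips}. If one vertex is at $\infty$ and its neighbors span a triangle or square of side $1$, then its horoball is the region above height $1$, and the other horoballs and the nonvertical faces lie below that height. So the tips are disjoint, and each meets only the faces at its own vertex. The volume of a tip is half the area of its base, namely
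\[
\sqrt3/8\ \text{ in a tetrahedron},\qquad 1/2\ \text{ in an octahedron}.
\]

\begin{lemma}\label{tips}
Suppose that a link complement is obtained from finitely many regular ideal tetrahedra and octahedra by gluing faces isometrically, with total angle $2\pi$ about each edge. Then the resulting metric is complete and hyperbolic, and the tips assemble into disjoint cusps. Any of these cusps that contains both ends of an edge is maximal.
\end{lemma}

\begin{proof}
Every face is an ideal triangle, on which the tips cut out the unique triple of mutually tangent horocycles about the vertices. Hence every gluing matches tips with tips. It follows that there is no shearing along the edges, and that the bases of the tips close up into Euclidean tori bounding disjoint cusps. The rest of the manifold is compact, so the metric is complete. A cusp containing both ends of an edge touches itself on that edge.
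\end{proof}

We now build the blocks. Let $\Sigma$ be the sphere made by sewing a front square to a back square along their four sides, with vertices $1,2,3,4$ in cyclic order. Suppose that $\Sigma$ is divided into cells with these vertices, and that two disjoint edges are designated as \emph{slits}. Cutting along the slits gives an annulus, and we call the cone on this annulus a \emph{cap}. Thus a cap has one pyramid on each cell, and neighboring pyramids are glued over every edge except the slits. Once the cap is attached to $\Sigma$, the two free triangles over a slit share all three edges. With vertices deleted, they form a thrice-punctured sphere.

\begin{definition}
The blocks $O$ and $T$ are the following complexes, with all vertices deleted (see Figure \ref{slits}).

For $O$, attach two caps to the two squares of $\Sigma$: one below with slits $12$ and $34$, and one above with slits $14$ and $23$. The two pyramids on each square form an octahedron, so $O$ consists of two octahedra.

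For $T$, thicken each square to a tetrahedron whose two lower faces meet in one diagonal and whose two upper faces meet in the other. The lower diagonal is $13$ in front and $24$ in back. Attach a cap to the four lower faces and a cap to the four upper faces, with the diagonals as slits. Then $T$ consists of $4+2+4=10$ tetrahedra.
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \x/\t in {0/{$O$, front},2.2/{$O$, back},5.2/{$T$, front},7.4/{$T$, back}}{
 \draw[gray!60] (\x,0) rectangle +(1,1);
 \node[left] at (\x,1) {\scriptsize 1};
 \node[right] at (\x+1,1) {\scriptsize 2};
 \node[right] at (\x+1,0) {\scriptsize 3};
 \node[left] at (\x,0) {\scriptsize 4};
 \node at (\x+0.5,-0.5) {\small \t};}
\foreach \x in {0,2.2}{
 \draw[very thick,dashed] (\x,0)--+(1,0) (\x,1)--+(1,0);
 \draw[very thick] (\x,0)--+(0,1) (\x+1,0)--+(0,1);}
\draw[very thick,dashed] (5.2,1)--(6.2,0) (8.4,1)--(7.4,0);
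\draw[very thick] (6.2,1)--(5.2,0) (7.4,1)--(8.4,0);
\end{tikzpicture}
\caption{Lower slits are dashed and upper slits are bold.}
\label{slits}
\end{figure}

The boundary of each block consists of four thrice-punctured spheres, one for each slit. We make all the polyhedra regular and ideal.

\begin{lemma}\label{blocks}
Each block has total angle $\pi$ at its boundary edges and $2\pi$ at its interior edges. It is homeomorphic to $\Sigma\times[0,1]$ with the following removed: the four vertical strands over the vertices, a circle $\alpha\subset\Sigma\times\{0\}$ separating the lower slits, and a circle $\beta\subset\Sigma\times\{1\}$ separating the upper slits. The two circles correspond to the apexes of the caps.
\end{lemma}

\begin{proof}
The dihedral angles are $\pi/2$ in $O$ and $\pi/3$ in $T$. In $O$, every edge is a boundary edge and lies in two octahedra. In $T$, an edge running to an apex lies in three tetrahedra, since every vertex has degree three in the lower and upper triangulations of $\Sigma$. A slit also lies in three, two from its cap and one from the middle. The interior edges are the four sides of the squares. Each lies in six tetrahedra, two from each cap and two from the middle.

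For the second claim, give the base annulus of a cap coordinates $(\theta,s)\in S^1\times[-1,1]$. The cone on $[-1,1]$ is the triangle $0\le h\le1-|s|$. So the cap minus its apex is the region $0\le h\le 1-|s|$ over the annulus, minus the ridge circle $h=1$. In other words, a cap is a layer over $\Sigma$ whose thickness vanishes exactly on its slits, with a circle between the slits removed from its outer surface. The two middle tetrahedra of $T$ form a layer whose thickness vanishes exactly on the four sides. In either block the total thickness vanishes only at the four vertices, which are deleted. Rescale it to be $1$ elsewhere.
\end{proof}

Next we turn each block into a tangle. Glue together the two disks into which $\alpha$ divides $\Sigma\times\{0\}$, fixing $\alpha$ pointwise and matching the ends of the strands. The result is a ball, because $\Sigma\times[0,1]$ is a ball split open along an interior disk. The four strands join into two arcs, and $\alpha$ bounds a disk that each arc crosses once. The circle $\beta$ divides the boundary of the ball into a \emph{left} disk, containing vertex $1$, and a \emph{right} disk.

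In $T$, both $\alpha$ and $\beta$ separate $\{1,3\}$ from $\{2,4\}$. So, with either matching, \emph{both arcs of $T$ run from left to right}.

In $O$, we take $\alpha$ to bisect both squares, and we glue by the reflection of $\Sigma$ in $\alpha$. This matches $1$ with $4$ and $2$ with $3$. So \emph{both arcs of $O$ turn back}: one has its ends on the left, and the other on the right. The gluing folds the bottom edge of the rectangle $(\text{side }23)\times[0,1]$ in half. This rectangle therefore becomes a disk, bounded by the right arc and the right slit, which $\alpha$ crosses once. The side $14$ gives such a disk for the left arc.

\begin{definition}
Let $k,n\ge1$. Divide $S^3$ into $k+n$ balls by disks spanning one unknotted circle $B$. Identify the balls, in cyclic order, with $k$ copies of the tangle $T$ followed by $n$ copies of the tangle $O$. Do this so that each $\beta$ is $B$, and the right disk of each tangle is the left disk of the next, slit matching slit. The link $L(k,n)$ is the union of the arcs, the circles $\alpha$, and $B$.
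\end{definition}

Its components are as follows (see Figure \ref{link}). Two strands run through all the copies of $T$. They are joined at one end by the left arc of the first $O$, and at the other by the right arc of the last $O$, forming a single component $K$. The circles $\alpha$ in the copies of $T$ are called $A_1,\dots,A_k$, and those in the copies of $O$ are called $C_1,C_3,\dots,C_{2n-1}$. For $1\le i<n$, the right arc of the $i$th $O$ and the left arc of the next form a circle $C_{2i}$. The last component is $B$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \x in {0,2,4,6,8,10}{\draw[dotted] (\x,-0.9)--(\x,0.55);}
\draw[very thick] (0,0.4)--(4.35,0.4) arc (90:-90:0.4)--(0,-0.4);
\draw[very thick] (10,0.4)--(9.65,0.4) arc (90:270:0.4)--(10,-0.4);
\foreach \x/\n in {1/1,3/2}{
 \draw[fill=white] (\x-0.45,-0.55) rectangle (\x+0.45,0.55);
 \node at (\x,0) {\small $A_{\n}$};
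 \node at (\x,-0.9) {$T$};}
\foreach \x/\n in {5/1,7/3,9/5}{
 \draw (\x,0) ellipse (0.5 and 0.17);
 \node at (\x,0.75) {\small $C_{\n}$};
 \node at (\x,-0.9) {$O$};}
\foreach \x/\n in {6/2,8/4}{
 \draw (\x,0) ellipse (0.75 and 0.4);
 \node at (\x,0.75) {\small $C_{\n}$};}
\node at (2,0.75) {\small $K$};
\end{tikzpicture}
\caption{A schematic of $L(2,3)$, with its two ends identified. Overlapping curves clasp. Each box contains two strands of $K$ and a circle $A_i$. The dotted lines stand for the disks spanning $B$.}
\label{link}
\end{figure}

\begin{lemma}\label{count}
The link $L(k,n)$ is hyperbolic and satisfies \eqref{formula}.
\end{lemma}

\begin{proof}
The complement consists of the blocks, with their boundary spheres glued in pairs. A homeomorphism between thrice-punctured spheres is determined up to isotopy by its effect on the punctures and on orientation, and for doubled ideal triangles all twelve possibilities are realized by isometries taking triangles to triangles. We may therefore assume that the gluings are of this kind. By Lemma \ref{blocks} every edge then has total angle $2\pi$, so Lemma \ref{tips} applies. The volume is $10v_{tet}k+2v_{oct}n$.

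Of the $40$ tips in a copy of $T$, eight are at the apexes and the other $32$ belong to $K$. In a copy of $O$ there are two tips at each vertex of $\Sigma$, hence four on each arc, and $K$ contains two such arcs. So the tips form a cusp about $K$ of volume
\[
32k\cdot\frac{\sqrt3}{8}+8\cdot\frac12=4\sqrt3\,k+4.
\]
This cusp contains both ends of the edge $12$ in a copy of $T$, so it is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the components of $L(k,n)$ other than $K$ in the order
\[
A_1,\dots,A_k,\ C_1,C_2,\dots,C_{2n-1},\ B.
\]
The disk bounded by $A_i$ is crossed only by $K$. Each $C_j$ bounds a disk crossed once by $C_{j-1}$, once by $C_{j+1}$, and by nothing else, where $C_0$ and $C_{2n}$ stand for the two turning arcs of $K$. For odd $j$ this is the disk bounded by $\alpha$, and for even $j$ it is the union of two folded rectangles along their common slit. Finally, $B$ is unknotted. So Lemma \ref{fill} applies, and all the numbers \eqref{formula} lie in $X$.

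Fix $t>0$, put $n=\lceil tk\rceil$, and let $k\to\infty$. Since $X$ is closed,
\[
\frac{4\sqrt3}{10v_{tet}+2v_{oct}\,t}\in X.
\]
As $t$ varies, these numbers fill the open interval from $0$ to $4\sqrt3/(10v_{tet})$. Hence $X$ contains the closed interval.
\end{proof}

\section{Cusp Density of Links}

The theorem of \cite{AKM} for links follows by leaving more components unfilled.

\begin{lemma}\label{sublink}
Lemma \ref{fill} holds with $K$ replaced by a sublink $\mathcal A$, and with $X$ replaced by the closure of the set of cusp densities of hyperbolic links.
\end{lemma}

\begin{proof}
The induction is unchanged once Lemma \ref{converge} is extended to the largest total volume of several cusps. Choose $f_i\in PSL_2(\bbC)$ taking $\infty$ to a center of the $i$th cusp. Let $\Lambda_i$ be the translation lattice in $f_i^{-1}\Gamma f_i$, and let $m_{ij}$ be the least nonzero $|c|$ in $f_i^{-1}\Gamma f_j$. The horoballs above heights $h_i$ give disjoint cusps exactly when $h_ih_jm_{ij}^2\ge1$ for all $i,j$, and their total volume is $\sum_i\area(\bbC/\Lambda_i)/(2h_i^2)$. The maximum is thus a continuous function of the areas and the $m_{ij}$.

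For the fillings choose $f_{i,q}\to f_i$. The areas converge, and so does each $m_{ij}$ by the proof of Lemma \ref{converge}. There one multiplies $g_q$ by the $i$th lattice on the left and the $j$th on the right. For the lower bound on $|c|$, conjugate a generator $z\mapsto z+\tau$ of the $j$th lattice by $g_q$, and apply Shimizu's lemma to the result, whose lower left entry is $-c^2\tau$.
\end{proof}

\begin{theorem}
Every number between $0$ and $\sqrt3/(2v_{tet})=0.853\dots$ is a limit of cusp densities of hyperbolic links in $S^3$.
\end{theorem}

\begin{proof}
In $L(k,1)$, the tips form cusps of volume $V=4\sqrt3k+4$ about $K$, of volume $\sqrt3/2$ about each $A_i$, and of volume $\sqrt3k/2+1$ about $B$. Let $\mathcal A$ consist of $K$ and any selection from $A_1,\dots,A_k,B$, and let $W$ be the total volume of the selected cusps. The possible values of $W$ run from $0$ to $V/4$ with gaps at most $1$.

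We claim that $V+W$ is the largest total cusp volume for $\mathcal A$. Any other choice of cusps multiplies $V$ by some $s\le1$. Each selected cusp touches that of $K$, so its volume is multiplied by at most $1/s$. The factor is also at most $4$, because an apex cusp expanded by distance $\log2$ touches itself at the midpoint of a slit. So the total is at most $sV+\min(4,1/s)W$. This function increases on $(0,1/4]$ and is convex on $[1/4,1]$. Since $V/4+4W\le V+W$, its maximum is at $s=1$, as claimed.

The components outside $\mathcal A$, in the order used before, satisfy the hypothesis of Lemma \ref{sublink}. Hence $(V+W)/(10v_{tet}k+2v_{oct})$ is a limit of cusp densities of links. As $k\to\infty$, these numbers approximate every point between $4\sqrt3/(10v_{tet})$ and $5\sqrt3/(10v_{tet})$. Theorem \ref{main} supplies the rest of the interval.
\end{proof}

\end{document}
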